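\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rectifiable boundaries and harmonic measure]{Harmonic measure in uniform domains with rectifiable boundaries: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\bR^{d+1}$, $d\geq2$, be a uniform domain whose boundary is $d$-rectifiable, lower Ahlfors-David $d$-regular and of locally finite $\cH^d$-measure. We give a short proof of Mourgoglou's theorem that $\cH^d|_{\partial\Omega}$ is absolutely continuous with respect to harmonic measure. Earlier proofs rest on Dahlberg's theorem. We replace it by two applications of the divergence theorem.
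\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The question of when harmonic measure $\omega$ and surface measure have the same null sets goes back to F. and M. Riesz \cite{RR}, who proved that they do in a planar domain bounded by a rectifiable Jordan curve. In space, a topological sphere of finite area can violate either direction of absolute continuity, as Ziemer \cite{Z} and Wu \cite{Wu} showed. The basic positive result is Dahlberg's theorem \cite{Da}: in a Lipschitz domain the two measures are $A_\infty$-equivalent. David and Jerison \cite{DJ} and Semmes \cite{Se} extended it to NTA domains with Ahlfors-David regular boundary. Badger \cite{Ba} then proved that in an NTA domain the direction $\cH^d|_{\partial\Omega}\ll\omega$ needs only local finiteness of the surface measure.

Mourgoglou \cite[Theorem 1.1]{Mo} obtained the same conclusion without assuming exterior corkscrews. His theorem is the subject of this note (see Section \ref{sec:backgr} for the definitions).

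\begin{theorem}\label{th:main}
Let $d\geq2$ and let $\Omega\subset\bR^{d+1}$ be a uniform domain. Assume that $\partial\Omega$ is lower Ahlfors-David $d$-regular and $d$-rectifiable, and that $\cH^d|_{\partial\Omega}$ is locally finite. Then $\cH^d|_{\partial\Omega}\ll\omega$.
\end{theorem}

In \cite{Mo} the conclusion is stated outside a set of zero $\cH^d$-measure, which is equivalent. The case of an Ahlfors-David regular boundary was proved independently by Akman, Badger, Hofmann and Martell \cite{ABaHM}.

The proof in \cite{Mo} uses metric cubes, bilateral $\beta$-numbers and Carleson packing estimates to build NTA sub-domains, and then invokes Badger's theorem. The simplest proofs known to us came later. They are due to Akman, Bortz, Hofmann and Martell \cite{ABoHM} and to Mourgoglou \cite{Mo2}, and they allow weaker hypotheses; see also \cite{AAM} and the survey \cite{To}. They show that almost every boundary point is the vertex of an interior cone, assemble the cones into Lipschitz sub-domains, and apply Dahlberg's theorem there.

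All the analysis in that approach is contained in Dahlberg's theorem. Its proofs \cite{Da,JK} bound the normal derivative of the Green function in $L^2$, which gives $\omega\ll\cH^d$. Theorem \ref{th:main} needs the opposite direction. This is reached by localizing the bound to a reverse H\"older inequality at all scales and using the theory of $A_\infty$ weights.

We prove the required direction directly. A compact set $E$ with $\omega(E)=0$ yields bounded harmonic functions that converge pointwise to $\one_E$ on the closure of a star-shaped sub-domain. Their radial primitives tend to zero. The identities of Rellich and Green then force the gradients of the primitives, and hence the functions themselves, to tend to zero in $L^2$ of the boundary. So $\cH^d(E)=0$. The argument uses no Green function, boundary Harnack principle, weights or approximation by smooth domains. The only results quoted are the textbook facts listed in Section \ref{sec:backgr}.

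The geometric reduction in Section \ref{sec:cones} is a shortened form of the one in \cite{ABoHM,Mo2}, and Lemma \ref{lem:cones} is essentially taken from there. The Rellich identity \cite{Re} was applied to harmonic measure by Jerison and Kenig \cite{JK}, who used it for the Green function. Passing to a primitive of a harmonic function is also a known device in Lipschitz domains; see for instance \cite{DKV}. To our knowledge, what is new is the limiting argument of Lemma \ref{lem:main} and its use in place of Dahlberg's theorem.

\section{Background material}\label{sec:backgr}

\begin{itemize}
\item A domain is a connected open set, $B(x,r)$ is an open ball, $\one_E$ is the indicator function of $E$, and $\cH^d$ is $d$-dimensional Hausdorff measure.
\item For a bounded Lipschitz domain $D$ we write $\sigma=\cH^d|_{\partial D}$, $\nu$ for the outer unit normal, and $\|\cdot\|$ for the norm of $L^2(\sigma)$.
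\end{itemize}

\begin{definition}
A closed set $\Sigma\subset\bR^{d+1}$ is \emph{lower Ahlfors-David $d$-regular} if, for some $c_0>0$,
\[
\cH^d(\Sigma\cap B(x,r))\geq c_0r^d\qquad\text{whenever } x\in\Sigma,\ 0<r<\diam\Sigma .
\]
It is \emph{$d$-rectifiable} if countably many Lipschitz images of subsets of $\bR^d$ cover $\cH^d$-almost all of it.
\end{definition}

\begin{definition}
A domain $\Omega$ is \emph{uniform} if, for some $C_\Omega\geq1$, any two points $x,y\in\Omega$ are joined by a path $\gamma\subset\Omega$ of length at most $C_\Omega|x-y|$ such that
\begin{equation}\label{eq:good}
\dist(z,\partial\Omega)\geq\dist(z,\{x,y\})/C_\Omega\qquad\text{for all } z\in\gamma .
\end{equation}
\end{definition}

\begin{definition}
A point $\xi\in\partial\Omega$ is a \emph{cone point} if $\xi\in\overline V$ for some open convex set $V\subset\Omega$. Equivalently, $\xi$ is the vertex of an open truncated cone contained in $\Omega$.
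\end{definition}

\begin{definition}\label{def:star}
A bounded Lipschitz domain $D$ is \emph{strictly star-shaped} if, after a translation, $t\overline D\subset D$ for $0\leq t<1$ and there is $r>0$ with $x\cdot\nu(x)\geq r$ for $\sigma$-a.e.\ $x\in\partial D$.
\end{definition}

Rectifiability enters through the existence of approximate tangent planes.

\begin{theorem}[{\cite[Theorem 15.19]{Mat}}]\label{th:tangent}
Let $\Sigma\subset\bR^{d+1}$ be closed and $d$-rectifiable, with $\cH^d|_\Sigma$ locally finite. For $\cH^d$-a.e.\ $\xi\in\Sigma$ there is a unit vector $e$ such that, for every $\ve\in(0,1)$,
\begin{equation}\label{eq:tangent}
\lim_{r\to0}r^{-d}\,\cH^d\big(\{x\in\Sigma\cap B(\xi,r):|(x-\xi)\cdot e|>\ve|x-\xi|\}\big)=0 .
\end{equation}
\end{theorem}

Harmonic measure is defined by Perron's method \cite[Chapter 6]{AG}. Thus, for a bounded or unbounded domain $\Omega$, a pole $x\in\Omega$ and a compact set $E\subset\partial\Omega$,
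\begin{equation}\label{eq:perron}
\omega^x(E)=\inf_v v(x),
\end{equation}
where $v$ ranges over the non-negative superharmonic functions in $\Omega$ with $\liminf_{y\to\xi}v(y)\geq1$ for every $\xi\in E$. By Harnack's inequality the null sets of $\omega^x$ do not depend on $x$, so we often omit the pole.

Finally, we use two classical facts about a bounded Lipschitz domain $D$. The divergence theorem holds for vector fields that are smooth near $\overline D$. Also, by the exterior cone criterion \cite[Section 6.6]{AG}, every continuous function on $\partial D$ has a continuous extension to $\overline D$ that is harmonic in $D$.

\section{Cones and interior sub-domains}\label{sec:cones}

\begin{lemma}\label{lem:cones}
Under the hypotheses of Theorem \ref{th:main}, $\cH^d$-almost every point of $\partial\Omega$ is a cone point.
\end{lemma}

\begin{proof}
We may assume that $\diam\partial\Omega>0$. Let $\xi$ and $e$ be as in Theorem \ref{th:tangent} for $\Sigma=\partial\Omega$, and translate so that $\xi=0$. Put
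\[
X_s=\{x:|x\cdot e|>s|x|\},\qquad \ve=1/(24C_\Omega).
\]
Suppose that $y\in\partial\Omega\cap X_{3\ve}$ and $|y|<\diam\partial\Omega$. Every $x\in B(y,\ve|y|)$ satisfies $|x|<2|y|$ and $|x\cdot e|>2\ve|y|>\ve|x|$. Lower regularity therefore gives
\[
\cH^d\big(\partial\Omega\cap X_\ve\cap B(0,2|y|)\big)\geq c_0\ve^d|y|^d .
\]
By \eqref{eq:tangent} this is impossible when $|y|$ is small. Hence, for some $r_0>0$, the double cone $X=X_{3\ve}\cap B(0,r_0)$ misses $\partial\Omega$.

Now fix $y\in\Omega$, a radius $0<r<\frac12\min(r_0,|y|)$ and a point $x\in\Omega\cap B(0,r/2)$. A path from $x$ to $y$ satisfying \eqref{eq:good} contains a point $z$ with $|z|=r$. Since $\dist(z,\{x,y\})>r/2$, we have $B(z,12\ve r)\subset\Omega$. For one choice of sign, the point $w=z\pm6\ve re$ satisfies $|w\cdot e|\geq6\ve r$. As $|w|<2r$, it follows that $w\in\Omega\cap X$. The half of $X$ containing $w$ is convex, meets $\Omega$ and misses $\partial\Omega$. So it lies in $\Omega$, and $0$ is a cone point.
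\end{proof}

\begin{lemma}\label{lem:star}
The cone points of a domain $\Omega$ are covered by the boundaries of countably many strictly star-shaped domains $D\subset\Omega$.
\end{lemma}

\begin{proof}
For each ball $B=B(p,r)\subset\Omega$ with rational center and rational radius $r\leq1$, let $D_B$ be the union of all open convex sets $V$ with
\[
B\subset V\subset\Omega\cap B(p,1).
\]
A cone point $\xi$ lies in the closure of an open convex set $V\subset\Omega\cap B(\xi,1/2)$. For any rational ball $B\subset V$ we have $V\subset D_B$, and so $\xi\in\partial D_B$.

Fix $D=D_B$ and translate so that $p=0$. For each $V$ in the union, the Minkowski functional $\rho_V(x)=\inf\{s>0:x\in sV\}$ is positively homogeneous and subadditive, and $|x|\leq\rho_V(x)\leq|x|/r$. In particular it is $1/r$-Lipschitz. Hence $\rho=\inf_V\rho_V$ is positively homogeneous and $1/r$-Lipschitz, $\rho(x)\geq|x|$, and $D=\{\rho<1\}$.

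Thus $t\overline D\subset D$ for $0\leq t<1$, and $\partial D$ is the graph, in polar coordinates, of the positive Lipschitz function $1/\rho$ on the unit sphere. So $D$ is a bounded Lipschitz domain. By Rademacher's theorem on the sphere and homogeneity, $\rho$ is differentiable at $\sigma$-a.e.\ $x\in\partial D$. At such a point $x\cdot\nabla\rho=\rho=1$ and $\nu=\nabla\rho/|\nabla\rho|$, whence $x\cdot\nu=1/|\nabla\rho|\geq r$.
\end{proof}

\section{Main lemma}\label{sec:main}

\begin{lemma}\label{lem:main}
Let $D\subset\bR^{d+1}$, $d\geq2$, be strictly star-shaped. Let $h_j\in C(\overline D)$ be harmonic in $D$, with $|h_j|\leq1$. Suppose that $h_j\to f$ pointwise on $\overline D$ and that $f=0$ in $D$. Then $f=0$ $\sigma$-a.e.\ on $\partial D$.
\end{lemma}

\begin{proof}
Choose the origin and $r$ as in Definition \ref{def:star}. By uniform continuity there is $\lambda_j\in(0,1)$ such that $u_j(x)=h_j(\lambda_jx)$ differs from $h_j$ by at most $1/j$ on $\overline D$. Then $u_j$ is harmonic in the neighborhood $\lambda_j^{-1}D$ of $\overline D$, $|u_j|\leq1$, and $u_j\to f$ pointwise on $\overline D$. Put $a=(d-1)/2>0$ and define the radial primitive
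\[
U_j(x)=\int_0^1u_j(tx)\,t^{a-1}\,dt,\qquad x\in\lambda_j^{-1}D .
\]
It is harmonic, and integrating $\frac{d}{dt}\big(t^au_j(tx)\big)$ over $(0,1)$ gives
\begin{equation}\label{eq:primitive}
u_j=x\cdot\nabla U_j+aU_j .
\end{equation}
If $x\in\partial D$ and $0<t<1$, then $tx\in D$ and so $u_j(tx)\to0$. By dominated convergence, $U_j\to0$ boundedly on $\partial D$, and
\begin{equation}\label{eq:limits}
\|U_j\|\to0,\qquad\|u_j-f\|\to0 .
\end{equation}

Since $\Delta U_j=0$ and $2(1+a)=d+1$, equation \eqref{eq:primitive} yields
\begin{align*}
\dv(2u_j\nabla U_j)&=2\nabla u_j\cdot\nabla U_j\\
&=(d+1)|\nabla U_j|^2+x\cdot\nabla|\nabla U_j|^2=\dv\big(|\nabla U_j|^2x\big).
\end{align*}
Integrating over $D$ gives the first equality below, which is Rellich's identity. The second holds for every $k$, by Green's identity for the harmonic functions $u_k$ and $U_j$:
\begin{align*}
\int_{\partial D}|\nabla U_j|^2\,(x\cdot\nu)\,d\sigma
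&=2\int_{\partial D}u_j\,\partial_\nu U_j\,d\sigma\\
&=2\int_{\partial D}(u_j-u_k)\,\partial_\nu U_j\,d\sigma+2\int_{\partial D}U_j\,\partial_\nu u_k\,d\sigma .
\end{align*}
The left side is at least $r\|\nabla U_j\|^2$. The first term on the last line is at most $\frac r2\|\nabla U_j\|^2+\frac2r\|u_j-u_k\|^2$. Therefore
\[
\frac r2\,\|\nabla U_j\|^2\leq\frac2r\,\|u_j-u_k\|^2+2\,\|U_j\|\,\|\nabla u_k\| .
\]
Keep $k$ fixed, so that $\|\nabla u_k\|$ is a finite constant, and let $j\to\infty$. By \eqref{eq:limits},
\[
\limsup_{j\to\infty}\|\nabla U_j\|\leq\frac2r\,\|f-u_k\| .
\]
Letting $k\to\infty$, we find that $\|\nabla U_j\|\to0$. Now \eqref{eq:primitive} and \eqref{eq:limits} give $\|f\|=\lim_j\|u_j\|=0$.
\end{proof}

\section{End of the proof of Theorem \ref{th:main}}\label{sec:end}

Let $F\subset\partial\Omega$ be a Borel set with $\omega(F)=0$. By Lemmas \ref{lem:cones} and \ref{lem:star}, it suffices to show that $\cH^d(F\cap\partial D)=0$ for every strictly star-shaped domain $D\subset\Omega$. The finite measure $\sigma=\cH^d|_{\partial D}$ is inner regular, so we need only prove that $\sigma(E)=0$ for each non-empty compact set $E\subset F\cap\partial D$.

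Let $h_j\in C(\overline D)$ be harmonic in $D$, with
\[
h_j(y)=\max\{1-j\dist(y,E),\,0\}\qquad\text{for } y\in\partial D .
\]
Then $0\leq h_j\leq1$, and $h_j\to\one_E$ on $\partial D$.

Let $v$ be any competitor in \eqref{eq:perron}. Since $E$ is compact, for all large $j$ we have $v>1/2$ on $\{x\in\Omega:\dist(x,E)<1/j\}$. For such $j$ and any $y\in\partial D$, either $h_j(y)=0$, or $2v>1$ at all points of $D$ near $y$. In both cases $\liminf_{D\ni x\to y}(2v-h_j)(x)\geq0$, so $h_j\leq2v$ in $D$ by the minimum principle. Letting $j\to\infty$ and taking the infimum over $v$, we obtain
\[
\limsup_{j\to\infty}h_j(x)\leq2\,\omega^x(E)=0\qquad\text{for all } x\in D .
\]
Thus $h_j\to\one_E$ pointwise on $\overline D$, and Lemma \ref{lem:main} gives $\sigma(E)=0$. This proves Theorem \ref{th:main}. \qed

\begin{remark}
The hypotheses of Theorem \ref{th:main} were used only in Lemma \ref{lem:cones}. The rest of the argument therefore also proves the known fact (see \cite{AAM,To}) that $\cH^d\ll\omega$ on the set of cone points of an arbitrary domain in $\bR^{d+1}$, $d\geq2$. The method is qualitative and does not give the $A_\infty$ estimates of \cite{Da}, which Theorem \ref{th:main} does not need.
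\end{remark}

\end{document}
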